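# Bruhat interval cubes by counting vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Masuda and Park proved that a Bruhat interval polytope is a combinatorial cube if and only if it is toric and its Bruhat interval is Boolean. We give a short elementary proof. One direction is a count of vertices, and the other propagates a sign across trapezoids. The proof uses no algebraic geometry and quotes no result about Bruhat interval polytopes.

## 1. Introduction

Identify $z\in\mathfrak S_n$ with the point $(z(1),\dots,z(n))\in\mathbb R^n$. For $v\le w$ in Bruhat order, the *Bruhat interval polytope* [KW, TW] is $Q_{v,w}=\operatorname{conv}[v,w]$. The permutations lie on a sphere, so every element of $[v,w]$ is a vertex.

Put $d(v,w)=\dim Q_{v,w}$. As in [LMP], $Q_{v,w}$ is *toric* if $d(v,w)=\ell(w)-\ell(v)$. A *cube* is a polytope combinatorially equivalent to some $[0,1]^d$.

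**Theorem 1.** *Let $d=d(v,w)$. Then $[v,w]$ has at least $2^d$ elements, and the following are equivalent:*

- (a) *$Q_{v,w}$ is a cube;*
- (b) *$[v,w]$ has exactly $2^d$ elements;*
- (c) *$Q_{v,w}$ is toric and $[v,w]$ is a Boolean algebra.*

### Previous work

The equivalence (a)⇔(c) is the main theorem of Lee, Masuda and Park [LMP, Theorems 1.3 and 5.7]. Their proof has four ingredients:

1. the theorem of Tsukerman and Williams that every face of $Q_{v,w}$ is a Bruhat interval polytope [TW, Theorem 4.1];
2. the theorem that every subinterval gives a face in the toric case, proved with Richardson varieties and the moment map [LMP, Theorem 5.1];
3. the theorem that a simple polytope whose 2-faces are quadrilaterals is a cube;
4. a nested induction that reconstructs the cover relations of the Boolean algebra.

Caselli, D'Adderio and Marietti [CDM] proved ingredient 1 for all finite Coxeter groups, using reflection orders and the Gelfand–Serganova theorem. Gorsky, Kim and Sherman-Bennett [GKS] extended ingredient 2 to Richardson varieties that are toric for a larger torus. Gao and Gui [GG] proved that every Bruhat interval that is a lattice is the face lattice of a polytope. For Boolean intervals in Weyl groups, they also show that the toric Richardson variety has a cube as its moment polytope. Every route to (a)⇔(c) that I know passes through a general description of faces.

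### What is new

The proof below needs none of the four ingredients. Its main idea is to use nothing about a cube except its number of vertices. A single induction then shows that (b) forces both parts of (c). For the converse we exhibit the $2d$ facets directly.

The conclusions of the two preparatory lemmas are known ([TW, §4], [CDM, Lemma 4.2 and Proposition 5.2]), and we prove them in a few lines each. Splitting into two disjoint pieces occurs, for facets, in [LMP] and in the work of Blind and Blind [BlB] on polytopes without triangular faces. The bound $2^d$ and the equivalence (a)⇔(b) could also be deduced from [BlB] together with the fact that edges of $Q_{v,w}$ are covers [KW]. We use neither result.

Sections 2 and 3 contain the whole proof. Section 4 gives two complements that the proof does not use.

### What is assumed

We use three textbook facts about Bruhat order.

- **(B1)** It is graded by $\ell$. If $x\lessdot y$, then $y=x\,(i\;j)$ with $i<j$ and $x(i)<x(j)$. In particular, $y-x$ is a positive multiple of $e_i-e_j$.
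- **(B2)** An interval $[x,y]$ of length two is a *diamond*: it has exactly two middle elements.
- **(B3)** Any two maximal chains of an interval are connected by *flips*, each of which changes one element of the chain.

See [BjB, Lemma 2.1.4 and Theorem 2.2.6] for (B1), and [BjB, Lemma 2.7.3] for (B2). Fact (B3) is immediate from shellability ([BW], [BjB, Theorem 2.7.5]).

We also use three basic facts about polytopes [Z]. Each ridge lies in exactly two facets. The facets are connected through ridges. The vertex–facet incidences determine the combinatorial type.

## 2. Diamonds are trapezoids

The *sides* of a diamond are its four covers. A *sign* is $+$, $0$ or $-$.

**Lemma 2.** *In a diamond:*

- (i) *each vertex is an affine combination of the other three;*
- (ii) *an affine function that vanishes on one side has the same sign at the other two vertices.*

*Proof.* Let the diamond be $x\lessdot a,b\lessdot y$. Its two maximal chains give two different factorizations of $x^{-1}y\ne e$ into two transpositions. A product of two disjoint transpositions has just two such factorizations, $tu=ut$. A 3-cycle has just three, of the form $tu=ur=rt$. So, of any two different factorizations, one begins with the factor with which the other ends.

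After exchanging $a$ and $b$ if necessary, we thus have $a=xt$ and $y=bt$ for the same transposition $t$. By (B1), $y-b=\lambda(a-x)$ with $\lambda>0$. That is,
$$y+\lambda x=b+\lambda a. \tag{1}$$
This gives (i). It also gives (ii), because a side consists of one of $x,y$ and one of $a,b$. ∎

**Lemma 3.** *The affine hull of $[v,w]$ is spanned by*

- (i) *$v$ together with the atoms of $[v,w]$, and also by*
- (ii) *any one maximal chain of $[v,w]$.*

*Proof.* (i) Any other element is the top of a diamond in $[v,w]$. By Lemma 2(i), it is an affine combination of three elements of smaller length. Induct on length.

(ii) By Lemma 2(i), a flip does not change the affine hull of a chain. By (B3), all maximal chains therefore have the same affine hull. Every element lies on one of them. ∎

From part (ii) we get, for every atom $a$ and coatom $c$ of $[v,w]$,
$$d(v,w)\le \ell(w)-\ell(v),\qquad d(a,w)\ge d(v,w)-1,\qquad d(v,c)\ge d(v,w)-1. \tag{2}$$

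## 3. Proof of Theorem 1

Write $I=[v,w]$ and $Q=Q_{v,w}$. Condition (c) says exactly that $I$ is Boolean of rank $d$. The implication (a)⇒(b) is clear.

### The inequality, and (b)⇒(c)

We prove both together by induction on $\ell(w)-\ell(v)$. The case $v=w$ is trivial.

Let $c$ be any coatom. If $d(v,c)=d$, then $|I|>|[v,c]|\ge 2^d$. Otherwise $d(v,c)=d-1$ by (2), and by Lemma 3(i) some atom $a$ lies outside $[v,c]$. Then $[v,c]$ and $[a,w]$ are disjoint, so (2) and induction give
$$|I|\ \ge\ |[v,c]|+|[a,w]|\ \ge\ 2^{d-1}+2^{d-1}=2^d .$$

Now suppose $|I|=2^d$. Then for every coatom $c$ the second case occurs, with equality throughout. By induction:

> (∗) For every coatom $c$, the interval $[v,c]$ is Boolean of rank $d-1$, and $I=[v,c]\sqcup[a,w]$ for some atom $a$.

In particular $I$ has exactly $d$ atoms. Let $A(z)$ be the set of atoms that are $\le z$. We claim that
$$x\le y\iff A(x)\subseteq A(y)\qquad(x,y\in I).$$
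Only "⇐" with $y\ne w$ needs proof. Choose a coatom $c\ge y$, and take $a$ as in (∗). Then $a\notin A(y)$, so $a\notin A(x)$, so $x\in[v,c]$. Thus $x$ and $y$ both lie in the Boolean algebra $[v,c]$, where $A(x)\subseteq A(y)$ implies $x\le y$.

Hence $A$ embeds the poset $I$ in the Boolean algebra on $d$ atoms. Both have $2^d$ elements, so $A$ is an isomorphism. This proves (c).

### (c)⇒(a)

Label the elements of $I$ by the subsets $S\subseteq\{1,\dots,d\}$, using a poset isomorphism. Call the $2d$ sets $\{S:i\in S\}$ and $\{S:i\notin S\}$ the *halves* of $I$.

We show by induction on $d$ that the halves are exactly the vertex sets of the facets of $Q$. These are the vertex–facet incidences of a cube, so (a) follows. The cases $d\le1$ are trivial, so let $d\ge 2$.

*Every half gives a facet.* A half $H$ is a Boolean interval of rank $d-1$, of the form $[a,w]$ or $[v,c]$. By (2) it has dimension $d-1$. Let $f$ be a nonzero affine function on the affine hull of $Q$ that vanishes on $H$.

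Each cover in the complementary half $H'$ is a side of a diamond whose opposite side lies in $H$. By Lemma 2(ii), $f$ has the same sign at the two ends of that cover. The Hasse diagram of $H'$ is connected, so $f$ has constant sign on $H'$. This sign is not $0$, since $f\neq0$. Thus $H$ is the vertex set of a facet.

*There are no other facets.* By induction, the vertex set of each facet of $\operatorname{conv}H$ is a half of $H$. It therefore equals $H\cap K$ for another half $K$ of $I$. A ridge lies in only two facets, so every facet of $Q$ adjacent to $\operatorname{conv}H$ again comes from a half. The facets are connected through ridges, so all of them come from halves. ∎

## 4. Complements

### 4.1 Other finite Coxeter groups

Let $W$ be a finite Coxeter group, let $p$ lie in its open fundamental chamber, and identify $z\in W$ with the point $zp$. Theorem 1 holds in this setting too. Gradedness, (B2) and (B3) remain true, so only relation (1) needs a substitute. For Lemma 2 it suffices to show that a diamond is a convex quadrilateral with diagonals $xy$ and $ab$.

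The rotation $yx^{-1}$ is the product of the two reflections along either chain of the diamond. So the four corresponding roots lie in the plane $E=\operatorname{im}(yx^{-1}-1)$. The reflections with roots in $E$ generate a dihedral group $W'$, of order $2m$ say. The diamond lies in the orbit $W'xp$, which is the vertex set of a convex $2m$-gon with one vertex in each chamber of $W'$.

Define the *level* of a vertex to be the number of positive roots in $E$ that are negative on it. Around the polygon the levels read $0,1,\dots,m,m-1,\dots,1$. Two vertices whose levels have opposite parity differ by a reflection. The one on which its positive root is negative is higher both in level and in Bruhat order.

It follows that a cover between two vertices raises the level by exactly one. So $a$ and $b$ are the two vertices of one level, and the chord $ab$ separates $x$ from $y$, as required.

### 4.2 The face theorems

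Lemma 3 also gives short proofs of ingredients 1 and 2, and hence of the other two results stated in the introduction of [LMP]. Here we need one more classical fact.

A *reflection order* is a total order on the transpositions of $\mathfrak S_n$ in which $(i\;k)$ lies between $(i\;j)$ and $(j\;k)$ whenever $i<j<k$. Label each cover $x\lessdot y$ by $x^{-1}y$. Dyer [D, Proposition 4.3] proved that, for any reflection order, every interval has exactly one maximal chain with increasing labels. The idea of concatenating such chains is taken from [CDM, Theorem 4.4].

**Theorem 4** ([TW, Theorem 4.1], [LMP, Theorem 1.1 and Proposition 1.2]).

- (i) *Every nonempty face of $Q_{v,w}$ is $Q_{x,y}$ for a subinterval $[x,y]\subseteq[v,w]$.*
- (ii) *$Q_{v,w}$ is toric if and only if every subinterval gives a face.*
- (iii) *A toric $Q_{v,w}$ is simple if and only if it is a cube.*

*Proof.* (i) Let $f(z)=c_0+\sum_i c_iz(i)$ be an affine function. Call a subinterval $[x,y]$ a *valley* of $f$ if

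- $f$ is constant on $[x,y]$;
- $f(x')>f(x)$ whenever $v\le x'\lessdot x$; and
- $f(y')>f(y)$ whenever $y\lessdot y'\le w$.

Order the transpositions $(i\;j)$, $i<j$, by the slopes $(c_i-c_j)/(j-i)$, breaking ties by a small generic perturbation of the $c_i$. This is a reflection order, because the slope of $(i\;k)$ is a weighted average of those of $(i\;j)$ and $(j\;k)$. By (B1), the unperturbed slope of the label of a cover has the same sign as the change of $f$ along it.

If $[x,y]$ is a valley, the increasing chains of $[v,x]$, $[x,y]$ and $[y,w]$ have negative, zero and positive slopes respectively. So they concatenate to the unique increasing chain of $[v,w]$. That chain determines $x$ and $y$, so $f$ has at most one valley.

Now let $z$ minimize $f$ on $[v,w]$. Take a maximal subinterval $[x,y]\ni z$ on which $f$ is constant. If $y\lessdot y'\le w$ and $f(y')=f(y)$, then $f$ is constant on $[x,y']$ by Lemma 3(ii), contradicting maximality. So $f(y')>f(y)$. The same argument applies below $x$, so $[x,y]$ is a valley.

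Thus $f$ has exactly one valley, and it is the set of minimizers of $f$ on $[v,w]$. This proves (i).

(ii) Suppose $Q_{v,w}$ is toric, and let $[x,y]$ be a subinterval. The function $h(z)=-\sum_i i\,z(i)$ strictly increases along covers. A maximal chain of $[v,w]$ through $x$ and $y$ is affinely independent, by Lemma 3(ii). So some affine function $f$ agrees with
$$h(x)-h,\qquad 0,\qquad h-h(y)$$
on the parts of this chain in $[v,x]$, $[x,y]$ and $[y,w]$ respectively. By Lemma 3(ii), these formulas hold throughout the three intervals. Hence $[x,y]$ is the valley of $f$, and $Q_{x,y}$ is a face.

Conversely, suppose every subinterval gives a face. As $y$ runs up a maximal chain, the faces $Q_{v,y}$ strictly increase. So $d(v,w)\ge\ell(w)-\ell(v)$, and equality holds by (2).

(iii) In the toric case, (i) and (ii) show that $y\mapsto Q_{v,y}$ identifies $[v,w]$ with the poset of faces containing $v$. If $v$ is a simple vertex, this poset is Boolean, so $Q_{v,w}$ is a cube by Theorem 1. Conversely, cubes are simple. ∎
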